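# Optimal Private Median Estimation in High Dimensions in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the estimation of the centre of a symmetric distribution on $\mathbb R^d$ under pure differential privacy. Beyond symmetry, we assume only that every one-dimensional marginal has density bounded below near its median. No moments need exist. We give a polynomial-time estimator that reaches Euclidean error $\alpha$ from $O(d/(\epsilon\alpha^2))$ samples, plus a term logarithmic in the range of the centre. It also tolerates adversarial corruptions. The best efficient bound we know of for this class grew as $d^{3/2}$. We then prove that, under a standard hypothesis on random constraint satisfaction problems, our rate is optimal up to constants among all polynomial-time algorithms. In exponential time, $O(d/\alpha^2+d/(\epsilon\alpha))$ samples suffice. So under this hypothesis, and in contrast with one dimension, the statistically optimal private rate is computationally out of reach.

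## 1 Introduction

The median is the standard location summary for data that may be heavy-tailed, as incomes, medical costs and waiting times often are. Such data are also often sensitive. Tzamos, Vlatakis-Gkaragkounis and Zadik [TVZ20] determined the cost of estimating a one-dimensional median under pure differential privacy. If the median lies in $[-R,R]$ and the density is at least $L$ within distance $r$ of it, then error $\alpha$ with probability $1-\beta$ takes

$$\Theta\left(\frac{\log(1/\beta)}{L^2\alpha^2}+\frac{\log(1/\beta)}{\epsilon L\alpha}+\frac{\log(R/\alpha+1)}{\epsilon Lr}\right)$$

samples. Their estimator runs in polynomial time.

Most records have many attributes, and there the known methods give up at least one of these features.

- Running [TVZ20] on each coordinate is efficient, but costs $d^{3/2}/(\epsilon L\alpha)$ samples.
- The exponential mechanism with Tukey depth needs a number of samples linear in $d$, but takes exponential time.
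- The efficient estimators of [HKM22, HKMN23] need a bounded covariance or Gaussian data.

Ben-Eliezer, Mikulincer and Zadik [BMZ22] began extending [TVZ20] to high dimensions, and named polynomial running time as an important open problem. We determine what polynomial time can achieve for symmetric distributions.

**Our model.** We observe $n$ independent samples from a distribution $\mathcal D$ on $\mathbb R^d$ whose marginals have a common median $\mu$. We want $\hat\mu$ with $\|\hat\mu-\mu\|\le\alpha$, where $\|\cdot\|$ is the Euclidean norm. Privacy is required on every input.

**Definition 1.1.** An algorithm $\mathcal A$ is *$\epsilon$-differentially private* ($\epsilon$-DP) if $\mathbb P(\mathcal A(X)\in S)\le e^{\epsilon}\,\mathbb P(\mathcal A(X')\in S)$ for all events $S$ and all data-sets $X,X'$ that differ in one sample.

### 1.1 Our contributions

We impose the condition of [TVZ20] in every direction.

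**Assumption 1.2.** Let $L,r,R>0$ with $Lr\le1/2$. A sample from $\mathcal D$ has the form $\mu+z$, where $\|\mu\|\le R$ and $z$ has the same law as $-z$. For every unit vector $v$, the variable $\langle v,z\rangle$ has density at least $L$ on $[-r,r]$.

We call such a distribution *admissible*. Examples are the multivariate Cauchy and Student laws, and their mixtures with an arbitrary distribution symmetric about $\mu$. The uncontrolled part may carry most of the mass. Different directions may also be controlled by different parts of the distribution.

Throughout, $0<\alpha<\min\{r,R\}$, $\epsilon\in(0,1]$, $\beta\in(0,1/2)$ and $T=\lceil\log_2(R/\alpha)\rceil$.

**Theorem 1.3.** There are an absolute constant $C$ and an $\epsilon$-DP algorithm, running in time $\operatorname{poly}(n,d,T,\log(1/\beta))$, with the following guarantee. Given

$$n\ \ge\ (Lr)^{-C}\cdot\frac{d+\log(T/\beta)}{\epsilon}\left(\frac1{L^2\alpha^2}+T\right)$$

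samples from an admissible distribution, it outputs $\hat\mu$ with $\|\hat\mu-\mu\|\le\alpha$ with probability at least $1-\beta$. This remains true if an adversary who sees the samples replaces a fraction $\eta\le(Lr)^C(L\alpha)^2$ of them.

For constant $Lr$, the theorem gives error $O(\sqrt\eta/L)$ under corruption, independent of the dimension. To our knowledge, no polynomial-time estimator with this guarantee was known for all admissible distributions, even without privacy.

In exponential time, the term $d/(\epsilon L^2\alpha^2)$ can be replaced by $d/(L\alpha)^2+d/(\epsilon L\alpha)$ (Proposition 3.1). Our second result shows that polynomial time cannot do this.

**Theorem 1.4.** Assume the random CSP hypothesis (Assumption 3.7). Let $(L,r,R)=(1/7,1,1)$, and fix $\alpha\le1/200$ and $\epsilon\le1$. No polynomial-time $\epsilon$-DP algorithm with

$$n\le10^{-5}\,\frac{d}{\epsilon\alpha^2}$$

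samples achieves error $\alpha$ with probability $2/3$ on every admissible distribution for all large $d$.

For example, when $\epsilon=\alpha$, privacy is statistically free: $\Theta(d/\alpha^2)$ samples suffice. Efficient private algorithms need $\Theta(d/\alpha^3)$. The lower bound covers every algorithm, including those built with the Extension Lemma [BCSZ18] that underlies [TVZ20, BMZ22].

Our results have three limitations.

- Symmetry is stronger than agreement of all directional medians, and Theorem 1.3 uses it.
- The exponent $C$ is large, so the bounds match only when $Lr$ is a constant.
- Theorem 1.4 is conditional. The reduction behind it is unconditional and holds for all parameters.

### 1.2 Our approach and techniques

The estimator repeatedly halves the error of a public estimate $\theta$. Its analysis has three steps.

1. **A hidden core exists.** By Gaussian rounding and the minimax theorem, the one-dimensional conditions imply that some weighting of the sample has mass $\Omega(Lr)$ and bounded covariance.
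2. **The best core is balanced.** We choose the weights by a strictly concave program. When it is centred at $\mu$, the program cannot tell $z$ from $-z$. Its weighted mean is therefore a sum with independent random signs, and so is close to $\mu$.
3. **At a suitable scale, the core is stable.** The algorithm must centre at $\theta$ instead of $\mu$, and this biases the weights. The bias is controlled by how fast the value of the program grows with the permitted variance. The value is bounded, so it is almost flat at some scale. At that scale the weighted mean is much closer to $\mu$ than $\theta$ is.

The weights are never released. We put their total mass and first moment into one matrix inequality. This gives a concave score of sensitivity $2/n$, which we sample with the exponential mechanism.

The lower bound is a packing argument against efficient algorithms. Random clauses of a CSP define a symmetric distribution, so the estimator must find its centre. If the clauses are nearly satisfiable, most samples lie on a hyperplane that misses the centre. After a random embedding, these samples say almost nothing about the direction from the hyperplane to the centre. Privacy forbids learning that direction from the few remaining samples. The estimator's success therefore refutes the instance.

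### 1.3 Further related work

Iterating an exponential mechanism with a semidefinite score is due to Hopkins, Kamath and Majid [HKM22]. They obtain $\tilde O(d/(\epsilon\alpha^2))$ samples under a covariance bound. Weights subject to a covariance constraint are standard in robust statistics [CDG19]. Extracting a bounded-covariance core by minimax follows Steinhardt, Charikar and Valiant [SCV18], and here we start from small-ball probabilities alone. Novikov, Steurer and Tiegel [NST23] give efficient robust estimators without moments for symmetric product and elliptical distributions. For those families their dependence on $\eta$ is better than ours.

The estimator of [BMZ22] finds the Steiner point of a floating body from $\tilde O(d^{2.5})$ samples, with no bound on its running time. For a symmetric law this point is $\mu$. Our proof uses the density assumption only through

$$\mathbb P(|\langle v,z\rangle|\le r)\ge p:=2Lr\qquad\text{for all unit }v.\tag{1}$$

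Their bounded-quantile assumption also gives a bound of this form. So Theorem 1.3 solves the symmetric case of their problem in polynomial time, with a sample size linear in $d$.

Georgiev and Hopkins [GH22] derive computational lower bounds for private estimators of very small failure probability, by showing that such estimators are robust. Their reduction is used for covariance-aware estimation in [DHPT24, ABMT25] and for Bayesian estimation in [CDMM26]. Our reduction works directly at success probability $2/3$ and uses packing [HT10] instead.

## 2 Preliminaries: Concave Scores

We write $\mathbb E_n[\cdot]$ for the average over $i\in[n]$. We use basic composition and the Laplace and exponential mechanisms. We also use the VC inequality. For halfspaces and slabs in $\mathbb R^d$, it says that with probability $1-\beta$ all empirical frequencies are within $O\big(\sqrt{(d+\log(1/\beta))/n}\big)$ of their expectations.

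The following standard lemma (compare [KV06]) removes the need for volume estimates.

**Lemma 2.1.** Let $\phi$ be continuous and concave on a convex body $K\subset\mathbb R^k$, and let $y$ have density proportional to $e^{\phi}$. Then $\mathbb P(\phi(y)<\max\phi-t)\le2^ke^{-t/2}$.

*Proof.* Translate so that the maximum is $\phi(0)=0$. Concavity gives $\int_Ke^{\phi(y)/2}dy\le\int_Ke^{\phi(y/2)}dy\le2^k\int_Ke^{\phi}$. So $\mathbb Ee^{-\phi/2}\le2^k$, and Markov's inequality applies. ∎

**Fact 2.2** ([AK91, LV07]). Let $K\subset\mathbb R^k$ be an explicit convex body that contains a given ball of radius $1/N$ and has diameter at most $N$. Let $\phi$ be concave on $K$, with $|\phi|\le N$, and computable to any number of bits in polynomial time. Then the density proportional to $e^\phi$ can be sampled to total variation error $\xi$ in time $\operatorname{poly}(k,N,\log(1/\xi))$.

## 3 A Rate-Optimal Efficient Estimator

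We state the results here and prove them in the appendix.

### 3.1 The model of estimation

The parameters $L,r,R$ are known to the algorithm. We write $X=(X_1,\dots,X_n)$ for the clean sample and put $z_i=X_i-\mu$. The input $Y$ differs from $X$ in at most $\eta n$ positions.

### 3.2 The optimal sample complexity

Without a time limit, the rate of [TVZ20] extends to $\mathbb R^d$. This is a routine analysis of the Tukey depth mechanism [LKKO21, BGSUZ21], included for comparison.

**Proposition 3.1.** Some $\epsilon$-DP algorithm achieves error $\alpha$ with probability $1-\beta$ on every admissible distribution from

$$O\left(\frac{d+\log(1/\beta)}{L^2\alpha^2}+\frac{d+\log(1/\beta)}{\epsilon L\alpha}+\frac{d\log(R/\alpha+1)}{\epsilon Lr}\right)$$

samples.

For $(L,r)=(1/7,1)$, the Gaussians $N(\mu,I)$ are admissible. At constant $\beta$ they are known to require $\Omega(d/\alpha^2+d/(\epsilon\alpha)+d\log(R)/\epsilon)$ samples [BKSW19, HKMN23]. Together with our theorems, this gives the following.

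**Corollary 3.2.** Let $(L,r)=(1/7,1)$ and $\beta=1/3$. Fix $\alpha\le1/200$, $\epsilon\le1$ and $R\ge1$, and let $d\to\infty$. Up to absolute constants, the sample complexity is

$$\frac d{\alpha^2}+\frac d{\epsilon\alpha}+\frac{d\log R}{\epsilon}$$

without a time limit. Under Assumption 3.7, in polynomial time it is

$$\frac d{\epsilon\alpha^2}+\frac{d\log R}{\epsilon}.$$

### 3.3 The optimal algorithm

**Two convex programs.** For weights $s\in[0,1]^n$, put $G(s)=\mathbb E_n[2s_i-s_i^2]$. For an anchor $\theta$ and a scale $\lambda>0$, define

$$V_\theta(\lambda;Y)=\max\Big\{G(s):\ s\in[0,1]^n,\ \ \mathbb E_n\big[s_i^2(Y_i-\theta)(Y_i-\theta)^\top\big]\preceq\lambda I\Big\}.$$

This lies in $[0,1]$ and is nondecreasing in $\lambda$. It measures how much of the sample fits within variance $\lambda$ of $\theta$. The maximizer is unique, because $G$ is strictly concave and the feasible set is convex.

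Next, let

$$\mathcal K_\lambda=\{(a,b)\in\mathbb R\times\mathbb R^d:\ p/8\le a\le1,\ \|b\|\le a\sqrt\lambda/2\}.$$

For $(a,b)\in\mathcal K_\lambda$, let $\Phi_{\theta,\lambda}(a,b;Y)$ be the maximum of $2\,\mathbb E_n[s_i]-a$ over $s\in[0,1]^n$ satisfying

$$\mathbb E_n\left[s_i^2\begin{pmatrix}1\\Y_i-\theta\end{pmatrix}\begin{pmatrix}1\\Y_i-\theta\end{pmatrix}^{\!\top}\right]\preceq\begin{pmatrix}a&b^\top\\b&\lambda I\end{pmatrix}.\tag{2}$$

Here $a$ stands for the mass of the weights $s_i^2$, and $b/a$ for their weighted mean relative to $\theta$.

**Lemma 3.3.** The function $\Phi_{\theta,\lambda}(\cdot\,;Y)$ is continuous and concave on $\mathcal K_\lambda$, with values in $[-1,1]$. Changing one sample changes $V_\theta$ by at most $1/n$ and $\Phi_{\theta,\lambda}$ by at most $2/n$.

**The typical set.** Let $\mathcal S$ be a finite set of scales that does not depend on the data. Let $s^\lambda$ be the maximizer in $V_\mu(\lambda;X)$. We call $X$ *typical* if

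- **(T1)** $V_\mu(32/L^2;X)\ge p/4$, and
- **(T2)** $\big\|\mathbb E_n[(s_i^\lambda)^2z_i]\big\|\le4\sqrt{\lambda\,(d+\log(4|\mathcal S|/\beta))/n}$ for every $\lambda\in\mathcal S$.

**Lemma 3.4.** If $n\ge C_0(d+\log(1/\beta))/p^2$ for a large absolute constant $C_0$, then $X$ is typical with probability at least $1-\beta/2$.

**One step.** Fix $c=2^{-12}$. We call $\lambda$ *flat* if $V_\mu(\lambda;X)\le(1+2c)V_\mu(\lambda/4;X)$. The next lemma is the main step, and it is deterministic.

**Lemma 3.5.** Suppose that $\lambda$ is flat, $V_\mu(\lambda;X)\ge p/4$, and $\|\theta-\mu\|\le\rho\le c\sqrt\lambda$. Put $\zeta=cp\rho/\sqrt\lambda$, and suppose that $\|\mathbb E_n[(s_i^\lambda)^2z_i]\|\le\zeta\sqrt\lambda$. Then every $(a,b)\in\mathcal K_\lambda$ with

$$\Phi_{\theta,\lambda}(a,b;X)\ge\max\Phi_{\theta,\lambda}(\cdot\,;X)-\zeta^2$$

satisfies $\|\theta+b/a-\mu\|\le\rho/4$.

**The general algorithm.** Let $J$ be the least integer with $(1+c)^{J+1}>10/p$. Let $\mathcal G=\frac{\alpha}{4d}\mathbb Z^d\cap[-R,R]^d$. For $t\in[T]$, put

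$$\rho_t=2^{1-t}R,\qquad\omega_t=1+\frac{r^2}{\rho_t^2},\qquad\epsilon_t=\frac{\epsilon\,\omega_t}{2\sum_{t'}\omega_{t'}}.$$

> **Algorithm 1.** Set $\theta=0$. For $t=1,\dots,T$:
>
> 1. For $0\le j\le J+1$, put $\lambda_j=64^j\max\{128/L^2,\rho_t^2/c^2\}$ and $\hat V_j=V_\theta(\lambda_j;Y)+\mathrm{Lap}\big(2(J+2)/(n\epsilon_t)\big)$.
> 2. Let $j\le J$ be the first index with $\hat V_{j+1}\le(1+c)\hat V_j$, or $j=J$ if there is none. Put $\lambda=16\lambda_j$.
> 3. Draw $(a,b)\in\mathcal K_\lambda$ with density proportional to $\exp\big(n\epsilon_t\Phi_{\theta,\lambda}(a,b;Y)/8\big)$.
> 4. Replace $\theta$ by the point of $\mathcal G$ nearest to $\theta+b/a$.
>
> Output $\theta$.

**Theorem 3.6.** Algorithm 1 is $\epsilon/2$-DP. Under the conditions on $n$ and $\eta$ in Theorem 1.3, its output is within $\alpha$ of $\mu$ with probability at least $1-3\beta/4$.

### 3.4 Lower bounds

A *$k$-clause* on $m$ variables is a vector $w\in\{-1,0,1\}^m$ with exactly $k$ nonzero entries. An assignment $\sigma\in\{\pm1\}^m$ *satisfies* $w$ if $\langle\sigma,w\rangle=1$. This means that the true literals outnumber the false ones by exactly one.

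**Assumption 3.7** (random CSP hypothesis). For every odd $k\ge3$ there are arbitrarily large integers $\kappa$ for which no randomized polynomial-time algorithm does both of the following for all large $m$:

- It accepts $\kappa m$ independent uniform $k$-clauses with probability at least $2/3$.
- It rejects, with probability at least $2/3$, every list of $\kappa m$ clauses of which some assignment satisfies at least a $1-2/k$ fraction.

This is the randomized form of one case of the hypothesis of Barak, Kindler and Steurer [BKS13], which generalizes Feige's [Fei02]. That hypothesis says that, on random instances of constant density, efficient algorithms cannot certify a value below the one attained by a pairwise uniform distribution on literals.

To see that it applies, take $y\in\{\pm1\}^k$ to be all $-1$ with probability $1/(k+1)$, and uniform on $\{\sum y_j=1\}$ otherwise. This law is exchangeable, with $\mathbb E\sum y_j=0$ and $\mathbb E(\sum y_j)^2=k$. So it is pairwise uniform, and it satisfies the clause with probability $k/(k+1)>1-2/k$. The corresponding lower bound against the sum-of-squares hierarchy is a theorem [KMOW17].

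Given an estimator $\mathcal A$, put $m=\lfloor d/2\rfloor$ and define a test on $z_1,\dots,z_n\in\mathbb R^m$ as follows.

> Draw, independently, a uniformly random linear isometry $U:\mathbb R^m\to\mathbb R^d$, a uniform point $\mu$ of the unit ball of $\mathbb R^d$, and $g_1,\dots,g_n\sim N(0,I_d)$. Run $\mathcal A$ on $(\mu+Uz_i+g_i)_{i\le n}$. Accept if the output is within $\alpha$ of $\mu$.

**Proposition 3.8.** Let $\mathcal A$ be $\epsilon$-DP. Suppose it achieves error $\alpha$ with probability $2/3$ on all distributions admissible for $(L,r,R)=(1/7,1,1)$.

1. If the $z_i$ are independent draws from a symmetric law with covariance $I_m$, the test accepts with probability at least $2/3$.
2. Suppose there are a unit vector $u$ and a number $\tau\in[60\alpha,1]$ such that $\langle u,z_i\rangle=\tau$ for all but $d/\epsilon$ indices. Then the test accepts with probability at most $2^{-m}$.

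Theorem 1.4 follows by applying the test to rescaled clauses. The hard distributions have covariance at most $2I$ and samples of norm $O(\sqrt d)$. On them, the Gaussian mechanism is efficient and $(\epsilon,\delta)$-private with $O\big(d/\alpha^2+d\sqrt{\log(1/\delta)}/(\epsilon\alpha)\big)$ samples. The gap thus comes from requiring pure privacy and polynomial time together.

## 4 A Polynomial-Time Implementation of the Estimator

We now deduce Theorem 1.3 from Theorem 3.6. We assume that digits of the samples can be read on demand.

**Evaluating the programs.** Rescale so that $\lambda=1$. On $\mathcal K_1$ we have

$$\begin{pmatrix}a&b^\top\\b&I\end{pmatrix}\succeq\frac12\begin{pmatrix}a&0\\0&I\end{pmatrix}\succeq\frac p{16}I.\tag{3}$$

Both programs are therefore strictly feasible at $s=0$, with an explicit margin. Feasibility forces $s_i\le\sqrt n/\|Y_i-\theta\|$, so very distant samples can be given weight zero at negligible cost. By (3), a small rounding error in the other samples can be absorbed by shrinking $s$ slightly. The ellipsoid method then computes $V_\theta$ and $\Phi_{\theta,\lambda}$ to any number of bits in polynomial time.

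**Sampling.** Fact 2.2 applies to Step 3 with $N=O(n)$. Each round passes on only an index $j$ and a grid point $\theta$. The Laplace noise has a bounded density, so computing $V_\theta$ to polynomially many bits changes the law of $j$ negligibly. Hence the output of Algorithm 1 can be sampled to total variation error

$$\xi=\frac{\beta\epsilon}{64|\mathcal G|}$$

in polynomial time, since $\log|\mathcal G|=O(d(T+\log d))$.

**Restoring pure privacy.** With probability $\beta/8$, replace the output by a uniform point of $\mathcal G$. Let $P^*$ be the resulting law for the exact algorithm, and $P$ the law for the implemented one.

The law $P^*$ is $\epsilon/2$-DP and gives every grid point mass at least $\beta/(8|\mathcal G|)$. So $P(y)/P^*(y)\in[1-\epsilon/8,1+\epsilon/8]$ for all inputs and all $y\in\mathcal G$. Therefore $P$ is $\epsilon$-DP. Its failure probability is at most $3\beta/4+\beta/8+\xi\le\beta$. This proves Theorem 1.3. ∎

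## A Proofs for Section 3.3: The Optimal Algorithm

### A.1 Proof of Lemma 3.3

The left side of (2) is matrix-convex in $s$, and the right side is affine in $(a,b)$. So the feasible triples $(s,a,b)$ form a convex set, and maximizing a linear function over $s$ leaves a concave function of $(a,b)$.

By (3), $s=0$ is feasible on a neighbourhood of $\mathcal K_\lambda$. So $\Phi$ is finite and concave there, hence continuous on $\mathcal K_\lambda$, and $\Phi\ge-a\ge-1$. The top left entry of (2) gives $\mathbb E_n[s_i]\le\sqrt a$, so $\Phi\le2\sqrt a-a\le1$.

If sample $i$ changes, set $s_i=0$ in an optimal solution. The result is feasible for the new data. It loses at most $1/n$ in the first program and $2/n$ in the second. ∎

### A.2 Proof of Lemma 3.4

**(T1).** By (1) and the VC inequality, the following holds with probability at least $1-\beta/4$. For every $g\in\mathbb R^d$, at least a $p/2$ fraction of the indices satisfy $|\langle g,z_i\rangle|\le r\|g\|$.

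Fix $M\succeq0$ with $\operatorname{tr}M=1$, and draw $g\sim N(0,M)$. By Markov's inequality, $\mathbb P(\|g\|^2>8/p)\le p/8$. Put $H=512r^2/p^3$. If $z_i^\top Mz_i>H$, then $\langle g,z_i\rangle$ is Gaussian with variance more than $H$, so

$$\mathbb P\big(|\langle g,z_i\rangle|\le r\sqrt{8/p}\big)\le\frac{r\sqrt{8/p}}{\sqrt H}=\frac p8.$$

Let $f$ be the fraction of indices with $z_i^\top Mz_i\le H$. Averaging over $g$ gives $p/2\le p/8+p/8+f$, so $f\ge p/4$.

Let $\mathcal W=\{w\in[0,1]^n:\mathbb E_n[w_i]=p/4\}$. We have shown that for each $M$, some $w\in\mathcal W$ satisfies

$$\mathbb E_n[w_i\,z_i^\top Mz_i]\le Hp/4=32/L^2.$$

This expression is bilinear in $(w,M)$, and both range over compact convex sets. By the minimax theorem, one $w\in\mathcal W$ works for all $M$. That is, $\mathbb E_n[w_iz_iz_i^\top]\preceq(32/L^2)I$. Take $s_i=\sqrt{w_i}$. Then $G(s)\ge\mathbb E_n[s_i^2]=p/4$.

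**(T2).** By symmetry we may write $z_i=\sigma_i\tilde z_i$, with independent uniform signs $\sigma_i$. Condition on the $\tilde z_i$. The program $V_\mu(\lambda;X)$ depends only on the matrices $z_iz_i^\top$, so its unique maximizer $s^\lambda$ does not depend on the signs.

For a unit vector $v$, the variable $\mathbb E_n[\sigma_i(s_i^\lambda)^2\langle v,\tilde z_i\rangle]$ is sub-Gaussian with variance proxy

$$\frac1n\,\mathbb E_n\big[(s_i^\lambda)^4\langle v,\tilde z_i\rangle^2\big]\le\frac\lambda n.$$

Take a union bound over $\mathcal S$ and over a $1/2$-net of the sphere of size $5^d$. With probability at least $1-\beta/4$, every norm in (T2) is at most $2\sqrt{2\lambda(d\log5+\log(4|\mathcal S|/\beta))/n}$. This implies (T2). ∎

### A.3 Proof of Lemma 3.5

Rescale so that $\lambda=1$. Put $\Delta=\mu-\theta$ and $V=V_\mu(1;X)$. Then

$$\|\Delta\|\le\rho\le c,\qquad\zeta=cp\rho\le4cV\rho.$$

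For weights $s$, write

$$a_s=\mathbb E_n[s_i^2],\qquad e_s=\mathbb E_n[s_i^2z_i],\qquad\Sigma_s=\mathbb E_n[s_i^2z_iz_i^\top].$$

Let $s^0$ be the maximizer in $V_\mu(1;X)$, with corresponding quantities $a_0,e_0,\Sigma_0$. By hypothesis, $\|e_0\|\le\zeta$.

**Step 1: flatness bounds the multiplier.** Slater's condition holds, so there is a Lagrange multiplier $M\succeq0$. Put $\gamma=\operatorname{tr}M$. The Lagrangian is

$$G(s)-\langle M,\Sigma_s-I\rangle=\gamma+\mathbb E_n\big[2s_i-s_i^2(1+z_i^\top Mz_i)\big].$$

Its maximum is $V$, attained at $s^0$. Hence $s_i^0=1/(1+z_i^\top Mz_i)$ and $V=\gamma+\mathbb E_n[s_i^0]$. Comparing with $V=G(s^0)$ gives

$$\mathbb E_n[s_i^0]=a_0+\gamma,\qquad V=a_0+2\gamma.\tag{4}$$

Completing the square shows that every $s\in[0,1]^n$ satisfies

$$G(s)\le V+\langle M,\Sigma_s-I\rangle-\mathbb E_n[(s_i-s_i^0)^2].\tag{5}$$

Apply (5) to the maximizer at scale $1/4$. This gives $V_\mu(1/4;X)\le V-3\gamma/4$. By flatness and (4),

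$$\gamma\le3cV,\qquad(1-6c)V\le a_0\le V\le1.\tag{6}$$

**Step 2: a point of high score.** Since $X_i-\theta=z_i+\Delta$,

$$\mathbb E_n\big[(s_i^0)^2(X_i-\theta)(X_i-\theta)^\top\big]=\Sigma_0+e_0\Delta^\top+\Delta e_0^\top+a_0\Delta\Delta^\top\preceq(1+2V\rho^2)I.$$

Let $q=(1+2V\rho^2)^{-1/2}$, so that $1-q\le V\rho^2$. The weights $qs^0$ satisfy (2) at the point

$$(a',b')=q^2\,(a_0,\ e_0+a_0\Delta).$$

This point lies in $\mathcal K_1$, because $1\ge a'\ge V/2\ge p/8$ and $\|b'\|/a'\le\zeta/a_0+\rho\le1/2$. By (4) and (6),

$$\max\Phi\ge G(qs^0)=V-2(1-q)\gamma-(1-q)^2a_0\ge V-7cV^2\rho^2.\tag{7}$$

**Step 3: every point of high score is accurate.** Let $(a,b)$ be as in the lemma, and let $s$ attain $\Phi(a,b)$. Put $e=b-a\Delta$. We must bound $\|e\|/a$. Note that $\|e\|\le1/2+\rho\le1$.

Apply to (2) the congruence that sends $(1,X_i-\theta)$ to $(1,z_i)$. It becomes

$$\begin{pmatrix}a-a_s&(e-e_s)^\top\\e-e_s&B-\Sigma_s\end{pmatrix}\succeq0,\qquad B=I-\Delta e^\top-e\Delta^\top-a\Delta\Delta^\top.\tag{8}$$

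In particular, $a\ge a_s$ and $\Sigma_s\preceq B\preceq(1+2\rho\|e\|)I\preceq2I$. Define

$$\delta^2=\mathbb E_n[(s_i-s_i^0)^2],\qquad h^2=\delta^2+(a-a_s).$$

Since $\Phi(a,b)=G(s)-(a-a_s)$, inequality (5) gives

$$\Phi(a,b)\le V+2\gamma\rho\|e\|-h^2.\tag{9}$$

We next bound $\|e\|$ in terms of $h$. By (8), $\|e-e_s\|^2\le2(a-a_s)$. For a unit vector $v$, the Cauchy–Schwarz and triangle inequalities give

$$\langle v,e_s-e_0\rangle=\mathbb E_n\big[(s_i-s_i^0)(s_i+s_i^0)\langle v,z_i\rangle\big]\le(\sqrt2+1)\,\delta.$$

Therefore

$$\|e\|\le\zeta+(\sqrt2+1)\delta+\sqrt{2(a-a_s)}\le\zeta+3h.\tag{10}$$

Combine (7), (9) and (10) with the near-optimality of $(a,b)$:

$$h^2\le6cV\rho\,(\zeta+3h)+7cV^2\rho^2+\zeta^2\le\frac{h^2}2+(202c^2+7c)V^2\rho^2.$$

The second inequality uses $\zeta\le4cV\rho$ and $18cV\rho h\le h^2/2+162c^2V^2\rho^2$. It follows that $h\le4\sqrt c\,V\rho$, and then (10) gives $\|e\|\le13\sqrt c\,V\rho$.

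Finally, $\sqrt a\ge\sqrt{a_s}\ge\sqrt{a_0}-\delta$, which with (6) gives $a\ge0.9V$. Hence

$$\|\theta+b/a-\mu\|=\frac{\|e\|}a\le15\sqrt c\,\rho\le\frac\rho4.\qquad∎$$

### A.4 Proof of Theorem 3.6

**Privacy.** By Lemma 3.3, Step 1 of round $t$ is $\epsilon_t/2$-DP, and so is Step 3. The other steps are post-processing. The total is $\sum_t\epsilon_t=\epsilon/2$.

**Parameters.** Let $\mathcal S$ be the set of possible values of $\lambda$ in Step 2, over all rounds. It does not depend on the data, and $|\mathcal S|\le T(J+1)$.

Since $J=O(\log(2/p))$, every scale of round $t$ satisfies $\lambda\le(2/p)^{O(1)}(r^2+\rho_t^2)$. So $\zeta=cp\rho_t/\sqrt\lambda$ satisfies

$$\zeta^{-2}\le(2/p)^{O(1)}\,\omega_t.$$

Since $\rho_T>\alpha$, we have $\omega_t\le2r^2/\alpha^2$ and $\sum_t\omega_t\le T+2r^2/\alpha^2$. Note also that $Lr=p/2$. The hypotheses of Theorem 1.3 therefore give

$$n\ge n\epsilon_t\ge(2/p)^{C-O(1)}\big(d+\log(T/\beta)\big)\,\omega_t,\qquad\eta\le\frac{(p/2)^{C-O(1)}}{\omega_t}.$$

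Choose $C$ large. With probability at least $1-3\beta/4$, the following then hold in all rounds.

- **(a)** The sample $X$ is typical, and the bound in (T2) is at most $\zeta\sqrt\lambda$. This is Lemma 3.4, and it fails with probability at most $\beta/2$.
- **(b)** $|\hat V_j-V_\theta(\lambda_j;X)|\le cp/100$ for all $j$. Passing from $Y$ to $X$ costs $\eta$. Except with total probability $\beta/8$, each Laplace variable has size at most $\frac{2(J+2)}{n\epsilon_t}\log\frac{8T(J+2)}\beta$.
- **(c)** The pair $(a,b)$ is within $\zeta^2$ of maximizing $\Phi_{\theta,\lambda}(\cdot\,;X)$. By Lemma 2.1, except with total probability $\beta/8$, it is within $16(d+1+\log(8T/\beta))/(n\epsilon_t)$ of the maximum for $Y$. Passing to $X$ costs $4\eta$.

**Induction.** We show that $\|\theta-\mu\|\le\rho_t$ at the start of round $t$. This holds for $t=1$. Assume it for $t$, and omit $X$ from the notation.

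By the triangle inequality for $(\mathbb E_n[s_i^2\langle v,\cdot\rangle^2])^{1/2}$, every $\lambda'\ge\rho_t^2$ satisfies

$$V_\theta(4\lambda')\ge V_\mu(\lambda'),\qquad V_\mu(4\lambda')\ge V_\theta(\lambda').\tag{11}$$

By (11) and (T1), $V_\theta(\lambda_j)\ge p/4$ for all $j$. So by (b), each $\hat V_j$ lies in $[p/5,2]$ and has relative error at most $c/25$. Because $(1+c)^{J+1}>10/p$, some $j\le J$ passes the test in Step 2. For that $j$, and $\lambda=16\lambda_j$,

$$V_\mu(\lambda)\le V_\theta(\lambda_{j+1})\le(1+2c)V_\theta(\lambda_j)\le(1+2c)V_\mu(\lambda/4).$$

Thus $\lambda$ is flat. Also $V_\mu(\lambda)\ge p/4$ and $\rho_t\le c\sqrt\lambda$. By (a) and (c), Lemma 3.5 applies and gives $\|\theta+b/a-\mu\|\le\rho_t/4$.

Step 4 projects onto a cube containing $\mu$ and then rounds. It adds at most $\alpha/4\le\rho_t/4$ to the error. So the new error is at most $\rho_t/2$. After $T$ rounds it is at most $2^{-T}R\le\alpha$. ∎

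## B Proofs for Section 3.4: Lower Bounds

### B.1 Proof of Proposition 3.8

**Part 1.** Condition on $U$ and $\mu$. The inputs to $\mathcal A$ are independent and symmetric about $\mu$. In a unit direction $v$, the centred marginal is $W+N(0,1)$, where $W=\langle U^\top v,z\rangle$ has mean zero and variance at most $1$. By Jensen's inequality, its density at $t\in[-1,1]$ is

$$\frac{\mathbb E\,e^{-(t-W)^2/2}}{\sqrt{2\pi}}\ge\frac{e^{-(t^2+\mathbb EW^2)/2}}{\sqrt{2\pi}}\ge\frac{1}{e\sqrt{2\pi}}>\frac17.$$

The distribution is therefore admissible, and $\mathcal A$ succeeds with probability at least $2/3$.

**Part 2.** Replace each exceptional $z_i$ by $\tau u$. For fixed $U$, $\mu$ and $g_i$, this changes at most $d/\epsilon$ inputs of $\mathcal A$. By group privacy, the original acceptance probability is at most $e^d$ times the new one.

Now $z_i=\tau u+z_i'$ with $z_i'\perp u$ for all $i$. Put $v=Uu$ and $\mu'=\mu+\tau v$. The inputs are $\mu'+Uz_i'+g_i$. The test accepts the output $y$ exactly when

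$$\|y-\mu'+\tau v\|\le\alpha.$$

Given $U$, the point $\mu'$ is uniform on a unit ball contained in the ball $B(0,2)$. Its density is at most $2^d$ times the uniform density on $B(0,2)$. At the cost of a factor $2^d$, we may therefore take $\mu'$ uniform on $B(0,2)$ and independent of $U$.

Condition on $\mu'$, the $g_i$, the coins of $\mathcal A$, and the restriction of $U$ to $u^\perp$. This determines $y$. The vector $v$ is still uniform on the unit sphere of the space $(U(u^\perp))^\perp$, which has dimension $d-m+1$. Acceptance forces $v$ to lie within distance $\alpha/\tau$ of a fixed line in this space.

The squared distance from $v$ to a fixed line has the law $\mathrm{Beta}(\frac{d-m}2,\frac12)$. Its density is $x^{(d-m)/2-1}$ times an increasing function, so its distribution function is at most $x^{(d-m)/2}$. The conditional acceptance probability is thus at most $(\alpha/\tau)^{d-m}\le60^{-(d-m)}$.

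Since $d\le2(d-m)$ and $m\le d-m$, the original acceptance probability is at most

$$(2e)^d\,60^{-(d-m)}\le(4e^2/60)^{d-m}\le2^{-m}.\qquad∎$$

### B.2 Proof of Theorem 1.4

Suppose such an estimator $\mathcal A$ exists. Let $k$ be the largest odd integer at most $(60\alpha)^{-2}$. Then $k\ge1/(7200\alpha^2)$, and $\tau=1/\sqrt k$ lies in $[60\alpha,1]$.

Take $d=2m$ and $n=\lfloor km/(4\epsilon)\rfloor$. For large $m$ we have $n\ge10^{-5}d/(\epsilon\alpha^2)$. So we may assume that $\mathcal A$ takes exactly $n$ samples and ignores any it does not need.

Let $\kappa\ge k/\epsilon$ be any integer. Given $\kappa m$ clauses, choose $n$ of them at random without replacement, say $w_1,\dots,w_n$. Run the test on

$$z_i=\sqrt{m/k}\;w_i.$$

If the clauses are independent and uniform, the $z_i$ are independent and symmetric, with covariance $I_m$. By Part 1, the test accepts with probability at least $2/3$.

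Suppose instead that $\sigma$ satisfies at least a $1-2/k$ fraction of the clauses. Put $u=\sigma/\sqrt m$. Every satisfied clause has $\langle u,z_i\rangle=\tau$. The expected number of unsatisfied clauses among those chosen is at most $2n/k\le d/(4\epsilon)$. By Markov's inequality, this number exceeds $d/\epsilon$ with probability at most $1/4$. By Part 2, the test rejects with probability at least $3/4-2^{-m}$.

The test runs in polynomial time. Indeed, $\mathcal A$ reads only polynomially many digits of its input, and the Gaussian terms $g_i$ allow those digits to be generated with exponentially small total variation error. The exponentially small loss in the acceptance probability is recovered by also accepting with an independent probability of $1/100$. The rejection probability then stays above $2/3$ for large $m$. This contradicts Assumption 3.7. ∎

## C Proof of Proposition 3.1

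Let $\operatorname{dep}(y)=\min_{\|v\|=1}\mathbb E_n[\mathbf 1\{\langle v,X_i-y\rangle\ge0\}]$ be the Tukey depth. Put

$$Q(y)=\max_{\|y'-y\|\le\alpha/2}\operatorname{dep}(y').$$

This score has sensitivity $1/n$. So sampling $y\in B(0,R+\alpha)$ with density proportional to $e^{\epsilon nQ(y)/2}$ is $\epsilon$-DP.

By the VC inequality, the first term of the sample bound makes all halfspace frequencies accurate to $L\alpha/8$, with probability at least $1-\beta/2$. Then $Q\ge1/2-L\alpha/8$ on $B(\mu,\alpha/2)$. If $\|y-\mu\|=t\ge\alpha$, the density bound gives

$$Q(y)\le\frac12-L\min\{t/2,r\}+\frac{L\alpha}8.$$

The gap between these two bounds is at least $L\min\{t,r\}/4$. Now compare the volume of $B(\mu,\alpha/2)$ with that of the shells $2^j\alpha\le t<2^{j+1}\alpha$ inside $B(\mu,r)$, and with the rest of the domain. The probability of an error of at least $\alpha$ is at most

$$\sum_{j\ge0}2^{(j+2)d}e^{-\epsilon nL2^j\alpha/8}+(2R/\alpha+2)^de^{-\epsilon nLr/8}.$$

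The last two terms of the sample bound make this at most $\beta/2$. ∎
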